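\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,mathtools,microtype}
\usepackage[shortlabels]{enumitem}
\setlist{topsep=0ex,itemsep=0ex,parsep=0.3ex}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}
\renewcommand{\baselinestretch}{1.1}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclareMathOperator{\tw}{tw}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\OO}{\mathcal{O}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}

\begin{document}
\title{\bf\Large The price of product structure\\ in minor-closed classes}
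\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Illingworth, Scott and Wood showed that every $K_t$-minor-free graph $G$ is contained in a product $H\boxtimes K_m$, where $H$ has bounded treewidth and the product has treewidth at most about $(t-1)\tw(G)$. We show that the loss in treewidth can be made independent of the excluded minor, and we determine it exactly. For every $\epsilon>0$ there is such a product of treewidth at most $(3+\epsilon)\tw(G)$, with $\tw(H)$ bounded in terms of $t$ and $\epsilon$. The constant $3$ is best possible, even for planar graphs. If $G$ has $n$ vertices, then treewidth $\tw(G)+\epsilon\sqrt n$ is also achievable. Thus every $\OO(\sqrt n)$ treewidth bound for a minor-closed class extends to a product structure theorem with essentially the same constant.
\end{abstract}

\section{\large Introduction}

A product structure theorem places a complicated graph inside a product of simple graphs. The product is easier to work with than the original graph, but it may have much larger separators. This paper determines how much larger they must be when the original graph excludes a minor. (Standard definitions, including that of treewidth, are in Section~\ref{Prelim}.)

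We consider \emph{strong products} $H\boxtimes K_m$. This graph has an $m$-vertex clique, called a \emph{fibre}, for each vertex of $H$, and two fibres are completely joined if the corresponding vertices of $H$ are adjacent. A graph is \emph{contained} in another if it is isomorphic to a subgraph of it. Our starting point is the following result of Illingworth, Scott and Wood.

\begin{thm}[\cite{ISW}]\label{ISW}
For $t\geq2$, every $K_t$-minor-free graph $G$ is contained in $H\boxtimes K_{\tw(G)+1}$ for some graph $H$ with $\tw(H)\leq t-2$.
\end{thm}

Much subsequent work has aimed to minimise $\tw(H)$, either with $m$ a function of $\tw(G)$ \cite{GMTR,Sharp} or with $m=\OO_t(\sqrt n)$ for $n$-vertex graphs \cite{Distel,K5}. Here we only ask that $\tw(H)$ be bounded, and we minimise the treewidth of the whole product. This is always at least $\tw(G)$, while Theorem~\ref{ISW} bounds it by $(t-1)(\tw(G)+1)-1$. The gap of a factor $t-1$ is pointed out in~\cite{ISW}. Our main result replaces this factor by an absolute constant.

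\begin{thm}\label{Main}
For every integer $t\geq2$ and every $\epsilon>0$ there exists $h$ such that every $K_t$-minor-free graph $G$ is contained in a product $H\boxtimes K_m$ with
\[
\tw(H)\leq h\qquad\text{and}\qquad \tw(H\boxtimes K_m)\leq(3+\epsilon)\tw(G).
\]
\end{thm}

The constant $3$ is best possible, however large $h$ is allowed to be.

\begin{thm}\label{Lower}
For all integers $h,k\geq1$ there is a planar graph $G$ with $\tw(G)\leq k+2h+4$ such that if $G$ is contained in $H\boxtimes K_m$ and $\tw(H)\leq h$, then $\tw(H\boxtimes K_m)\geq3k-1$.
\end{thm}

These two theorems settle the problem for every minor-closed class. Define the \emph{price} of a graph class $\GG$ to be the infimum of those $c\geq1$ for which there exists $h$ such that every $G\in\GG$ is contained in a product $H\boxtimes K_m$ with $\tw(H)\leq h$ and $\tw(H\boxtimes K_m)\leq c\tw(G)$.

\begin{cor}\label{Trichotomy}
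The price of a minor-closed class $\GG$ equals
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $1$, if some planar graph is not in $\GG$\textnormal{;}
\item $3$, if $\GG$ includes every planar graph but not every graph\textnormal{;}
\item $\infty$, if $\GG$ is the class of all graphs.
\end{enumerate}
\end{cor}

In case (a) the class has bounded treewidth \cite{RS}, so we may take $H=G$ and $m=1$. Case (b) follows from Theorems~\ref{Main} and~\ref{Lower}. For (c), Campbell et al.~\cite[Thm.~18]{UTW} showed that for every $h$ and every function $f$, some graph $G$ is not contained in any $H\boxtimes K_{f(\tw(G))}$ with $\tw(H)\leq h$.

The graphs in Theorem~\ref{Lower} have far more than $\tw(G)^2$ vertices. Our last theorem shows that this is necessary: for graphs whose treewidth has order $\sqrt n$, product structure costs almost nothing.

\begin{thm}\label{Sqrt}
For every integer $t\geq2$ and every $\epsilon>0$ there exists $h$ such that every $n$-vertex $K_t$-minor-free graph $G$ is contained in a product $H\boxtimes K_m$ with
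\[
\tw(H)\leq h\qquad\text{and}\qquad \tw(H\boxtimes K_m)\leq\tw(G)+\epsilon\sqrt n.
\]
\end{thm}

For example, planar graphs have treewidth at most $3.182\sqrt n$ \cite{FT}, and so they are contained in products of treewidth at most $3.19\sqrt n$ with $\tw(H)$ bounded. Lin~\cite{Lin} and Conroy, Le and Spalding-Jamieson~\cite{CLS} recently proved the conjecture of Alon, Seymour and Thomas~\cite{AST} that $K_t$-minor-free graphs have balanced separators of size $\OO(t\sqrt n)$, and hence treewidth $\OO(t\sqrt n)$. Either of Theorems~\ref{Main} and~\ref{Sqrt} turns this into a product with $(\tw(H)+1)m=\OO(t\sqrt n)$ and $\tw(H)$ bounded in terms of $t$; compare \cite[Q3]{ISW}.

Our results do not supersede Theorem~\ref{ISW}. The bounds we obtain on $\tw(H)$ are much larger than $t-2$, being exponential in a polynomial in $t$ and $1/\epsilon$.

The proof of Theorem~\ref{Main} builds a tree-decomposition from the root down. The factor $3$ has a familiar origin (see \cite{Bod}, for example): the boundary of the unprocessed part has the size of two bags, and a third bag is used to split it. The difficulty is that a boundary may include vertices created at arbitrarily many earlier steps. As in \cite{AST,ISW}, we prevent this by covering the boundary with a few disjoint connected sets. In \cite{ISW} each of these sets may contribute a full bag to the boundary. We arrange that two of them contribute nearly all of it. A second argument then groups the vertices so that the small remainder is harmless.

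\section{\large Preliminaries}\label{Prelim}

Graphs are finite, simple and undirected. A non-empty set $X\subseteq V(G)$ is \emph{connected} if $G[X]$ is connected, and we identify each component of a graph with its vertex-set. Let $N(X)$ be the set of vertices outside $X$ that have a neighbour in $X$. Two disjoint sets are \emph{adjacent} if some edge joins them. A \emph{minor} of $G$ is a graph obtained from a subgraph of $G$ by contracting edges.

\subsection{Tree-decompositions}

A \emph{tree-decomposition} $(T,\WW)$ of $G$ assigns a \emph{bag} $W_x\subseteq V(G)$ to each node $x$ of a tree $T$. Both ends of each edge must lie in a common bag, and for each vertex $v$ the nodes whose bags include $v$ must form a non-empty subtree $T(v)$. The \emph{treewidth} $\tw(G)$ is one less than the minimum, over all tree-decompositions, of the size of a largest bag. For a connected set $X$, the union $T(X)$ of the subtrees $T(v)$ with $v\in X$ is again a subtree. We use the Helly property: pairwise intersecting subtrees of a tree have a common node.

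A set $M$ of nodes in a rooted tree $T$ is \emph{closed} if it includes the lowest common ancestor of any two of its nodes. The following facts are standard. Every set of $s\geq1$ nodes lies in a closed set of at most $2s-1$ nodes. If $M$ is closed, then each component of $T-M$ has at most two neighbours in $M$, at most one above it and at most one below it.

\subsection{Partitions}

\begin{obs}\label{Formula}
For every graph $H$ and integer $m\geq1$, we have $\tw(H\boxtimes K_m)+1=(\tw(H)+1)m$.
\end{obs}

\begin{proof}
For the upper bound, replace each vertex by its fibre in a tree-decomposition of $H$. Conversely, take a tree-decomposition of $H\boxtimes K_m$ and record the fibres that lie entirely in each bag. Each fibre is a clique, as is the union of two adjacent fibres. So by the Helly property we obtain a tree-decomposition of $H$.
\end{proof}

A tree-decomposition of $G$ is \emph{$(p,w)$-coarse} if $V(G)$ can be partitioned into \emph{classes} so that each bag has at most $w$ vertices and is a union of at most $p$ classes. If $G$ is contained in $H\boxtimes K_m$, then the fibres show that $G$ has a $(\tw(H)+1,\tw(H\boxtimes K_m)+1)$-coarse tree-decomposition. The next lemma is an approximate converse.

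\begin{lem}\label{Coarse}
If $G$ has a $(p,w)$-coarse tree-decomposition, then for every real $s>0$, the graph $G$ is contained in a product $H\boxtimes K_m$ with $\tw(H\boxtimes K_m)+1\leq w+s$ and $\tw(H)+1\leq p(w+s)/s$.
\end{lem}

\begin{proof}
Let $m\coloneqq\lceil s/p\rceil$. Split each class $A$ into $\lceil\abs A/m\rceil$ parts of size at most $m$. Let $H$ be the graph on these parts in which adjacent parts are joined, so $G$ is contained in $H\boxtimes K_m$. Each bag is a union of at most $(w+p(m-1))/m\leq(w+s)/m$ parts. Thus $\tw(H)+1\leq(w+s)/m$, which gives both bounds.
\end{proof}

The \emph{atoms} of a collection of subsets of a set $Z$ are the maximal sets of elements of $Z$ that lie in exactly the same members of the collection. A collection of $\lambda$ sets has at most $2^\lambda$ atoms, and each of its members is a union of atoms.

\subsection{Hitting sets}

For an integer $d\geq1$, say $G$ is \emph{$d$-sparse} if every minor of $G$ has an orientation with all out-degrees at most $d$. Every $K_t$-minor-free graph is $\OO(t\sqrt{\log t})$-degenerate \cite{Kos,Tho}, and is therefore $d$-sparse for some $d=\OO(t\sqrt{\log t})$.

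\begin{lem}\label{Few}
Let $A_1,\dots,A_p,F_1,\dots,F_q$ be pairwise disjoint connected sets in a $d$-sparse graph. If each $F_j$ is adjacent to at least $s>d$ of the sets $A_i$, then $q\leq dp/(s-d)$.
\end{lem}

\begin{proof}
Contracting the sets gives a minor with $p+q$ vertices and at least $qs$ edges. Hence $qs\leq d(p+q)$.
\end{proof}

The following lemma is well known; see \cite[(8.7)]{RS} or \cite{ISW}.

\begin{lem}\label{TreeHit}
If a collection of subtrees of a tree has no $q+1$ pairwise disjoint members, then some set of at most $q$ nodes meets every member.
\end{lem}

\begin{lem}\label{Balance}
Let $(T,\WW)$ be a tree-decomposition of $G$, let $a,\sigma>0$, and let $A$ be a set of at most $a$ vertices. Then there is a set $M$ of fewer than $a/\sigma$ nodes such that each component of $T-M$ contains $T(v)$ for at most $\sigma$ vertices $v\in A$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{TreeHit} to the subtrees of $T$ that contain $T(v)$ for more than $\sigma$ vertices $v\in A$.
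\end{proof}

We need a hitting set with an additional connectivity property. The next lemma is essentially due to Dujmovi\'c et al.~\cite{GMTR}, and rests on the connected tree-decompositions of Fraigniaud and Nisse~\cite{FN}. We give a proof of the form that we use.

\begin{lem}\label{TwoSides}
Let $(T,\WW)$ be a tree-decomposition of a connected graph $G$. Let $\FF$ be a collection of connected sets with no $q+1$ pairwise disjoint members, where $q\geq1$. Then there is a non-empty set $Z\subseteq V(G)$, covered by at most $2q$ bags of $\WW$, such that $Z$ meets every member of $\FF$, and $G-C$ has at most two components for every component $C$ of $G-Z$.
\end{lem}

\begin{proof}
Consider the tree-decompositions of $G$ in which every bag is a subset of a bag of $\WW$. Choose one in which the fewest pairs of vertices share a bag, and subject to this, with the fewest nodes. It suffices to prove the lemma for this decomposition, so rename it $(T,\WW)$. No bag is a subset of a neighbouring bag, and so no bag is empty.

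For an edge $xy$ of $T$, let $V_{xy}$ be the union of the bags in the component of $T-xy$ that includes $x$. We claim that $V_{xy}$ is connected. Let $S\coloneqq W_x\cap W_y$, take $v\in W_x\setminus S$, and let $K$ be the component of $G-S$ that includes $v$. Suppose some $s\in S$ has no neighbour in $K$. Take two copies of the decomposition, restrict one to $G-K$ and the other to $G[K\cup N(K)]$, and join the two copies of $x$. Since $N(K)\subseteq W_x$, this is a tree-decomposition of $G$. No new pair shares a bag, and $v$ and $s$ no longer do, which is a contradiction. So $K\cup S$ is connected. The rest of $V_{xy}$ consists of components of $G-S$, each of which is adjacent to $S$. This proves the claim.

Root $T$. By Lemma~\ref{TreeHit}, there is a non-empty closed set $M$ of at most $2q$ nodes that meets $T(F)$ for every $F\in\FF$. Let $Z\coloneqq\bigcup_{x\in M}W_x$, and let $C$ be a component of $G-Z$. Then $T(C)$ lies in a component $T_0$ of $T-M$. There are at most two edges $xy$ with $x\in M$ and $y\in V(T_0)$. The corresponding sets $V_{xy}$ are connected, avoid $C$, and together cover $N(C)$. Every component of $G-C$ meets $N(C)$, so there are at most two such components.
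\end{proof}

\subsection{Linking}

The next lemma adjusts a hitting set so that the resulting boundaries are linked to a prescribed set. Its proof is a variant of the exchange argument for lean tree-decompositions of Thomas~\cite{Thomas} and Bellenbaum and Diestel~\cite{BD}.

\begin{lem}\label{Link}
Let $(T,\WW)$ be a tree-decomposition of $G$, let $M\subseteq V(T)$, and let $X\subseteq V(G)$. Then $G$ has a tree-decomposition $(T,\WW')$ such that\textnormal{:}
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $W_x\cap X\subseteq W'_x$ for every $x\in V(T)$\textnormal{;}
\item $\abs{W'_x}\leq\abs{W_x}$ for every $x\in M$\textnormal{;}
\item for every component $D$ of $G-(X\cup\bigcup_{x\in M}W'_x)$, there are $\abs{N(D)}$ pairwise disjoint paths from $N(D)$ to $X$ in $G-D$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $\WW'$ satisfying (a) and (b) with $\sum_{x\in M}\abs{W'_x}$ minimum. Suppose (c) fails for $D$. The nodes whose bags meet $D$ lie in one component $T_0$ of $T-M$, so every vertex of $N(D)$ appears in a bag of $T_0$.

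By Menger's theorem in $G-D$, there is a set $R$ with $\abs R<\abs{N(D)}$ that meets every path from $N(D)$ to $X$ in $G-D$. Moreover, there are pairwise disjoint paths $(P_r\colon r\in R)$ in $G-D$, where $P_r$ runs from $N(D)$ to $r$ and has only its first vertex in $N(D)$. Let $D^+$ be the component of $G-R$ that contains $D$. Then $D^+$ avoids $X$, and contains $N(D)\setminus R$ and each $V(P_r)\setminus\{r\}$. Define
\[
W''_x\coloneqq
\begin{cases}
W'_x\cup D^+\cup R&\text{if }x\in V(T_0),\\
(W'_x\setminus D^+)\cup\{r\in R\colon V(P_r)\cap W'_x\neq\emptyset\}&\text{otherwise.}
\end{cases}
\]
A vertex of $D^+$ now appears exactly on $T_0$. A vertex $r\in R$ appears on $T_0$ and on the subtree of nodes whose old bags meet $P_r$, and these two subtrees intersect. Other vertices are unaffected. Edges with an end in $D^+$ are covered on $T_0$, and other edges remain covered. So $(T,\WW'')$ is a tree-decomposition. It satisfies (a) since $D^+\cap X=\emptyset$.

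Let $x\in M$. Whenever a vertex $r$ is added to $W'_x$, a vertex of $P_r-r$ is removed. Thus $\abs{W''_x}\leq\abs{W'_x}$. Since $\abs R<\abs{N(D)}$, some $v\in N(D)$ lies on no path $P_r$. Then $v\in D^+$, so $v\notin X$, and therefore $v\in W'_x$ for some $x\in M$. This bag strictly shrinks, contrary to the choice of $\WW'$.
\end{proof}

\section{\large Main theorem and the factor 3}

This section proves the following result, from which Theorem~\ref{Main} is then deduced.

\begin{thm}\label{Technical}
For every integer $d\geq1$ and every $\delta\in(0,1]$ there exists $p$ such that if $G$ is $d$-sparse and $k\coloneqq\tw(G)+1\geq2d/\delta$, then $G$ has a $(p,(3+(6d+7)\delta)k)$-coarse tree-decomposition.
\end{thm}

Fix $d$, $\delta$, $G$ and $k$ as in the theorem, and let
\[
q\coloneqq\lfloor6d/\delta\rfloor+d(d+2)\qquad\text{and}\qquad\mu\coloneqq4q+1.
\]
Throughout this section, neighbourhoods are taken in $G$. The induction uses the following definition. A \emph{piece} is a triple $(C,\UU,\VV)$ such that:
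\begin{itemize}
\item $C$ is a connected set;
\item $\UU$ consists of at most $d$ connected sets, and $\VV$ of at most two;
\item these at most $d+2$ sets are pairwise disjoint, avoid $C$, and cover $N(C)$;
\item at most $\delta k$ vertices of $N(C)$ lie in members of $\UU$, and at most $2k$ lie in members of $\VV$.
\end{itemize}
The \emph{frontier} of a member of $\UU\cup\VV$ is its intersection with $N(C)$. One should think of the members of $\VV$ as new and the members of $\UU$ as old.

\begin{lem}\label{Round}
For every piece $(C,\UU,\VV)$ there is a non-empty set $Z\subseteq C$ with $\abs Z\leq\mu k$ such that the following hold, where $D$ ranges over the components of $G[C]-Z$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $G[N(C)\cup Z]$ has a tree-decomposition with at most $\mu$ bags, each of size at most $(3+\delta)k$, in which $N(C)$ lies in a bag and each $N(D)$ lies in a bag.
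\item $\abs{N(D)\cap N(C)}\leq\delta k$.
\item There is a piece $(D,\UU',\VV')$ in which the frontier of each member of $\VV'$ lies in $Z$, and the frontier of each member of $\UU'$ lies either in the frontier of a member of $\UU$, or in the union of $Z$ and the frontier of a member of $\VV$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $O$ be the union of the frontiers of the members of $\UU$, and let $S\coloneqq N(C)\setminus O$. So $\abs O\leq\delta k$ and $\abs S\leq2k$. Let $(T,\WW)$ be a tree-decomposition of $G'\coloneqq G[C\cup S]$ with bags of size at most $k$.

Call a connected subset of $C$ \emph{heavy} if it has more than $\delta k$ neighbours in $N(C)$, or is adjacent to more than $d$ members of $\UU\cup\VV$. By Lemma~\ref{Few}, a collection of pairwise disjoint heavy sets has at most $3dk/(\delta k-d)\leq6d/\delta$ members of the first kind and at most $d(d+2)$ of the second. Apply Lemma~\ref{TwoSides} to $G[C]$ and the restriction of $\WW$. We obtain a non-empty set $Z_0\subseteq C$, covered by the bags at some $2q$ or fewer nodes of $T$, such that for every component $C'$ of $G[C]-Z_0$,
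\begin{equation}\label{Light}\tag{$\dagger$}
C'\text{ is not heavy, and }G[C]-C'\text{ has at most two components.}
\end{equation}

By Lemma~\ref{Balance}, there is a node $\rho$ such that each component of $T-\rho$ contains $T(v)$ for at most $k$ vertices $v\in S$. Root $T$ at $\rho$. Let $M$ be a closed set of at most $\mu$ nodes that includes $\rho$ and the nodes used to cover $Z_0$. Apply Lemma~\ref{Link} to $G'$ with $X\coloneqq S\cup Z_0$ to obtain $(T,\WW')$, and define
\[
Z\coloneqq C\cap\bigcup_{x\in M}W'_x.
\]
Then $Z_0\subseteq Z$ and $\abs Z\leq\mu k$. The components $D$ of $G[C]-Z$ are exactly those in Lemma~\ref{Link}(c).

First we prove (a). Make $M$ into a tree by joining each $x\in M\setminus\{\rho\}$ to its nearest proper ancestor $x^-$ in $M$. For such $x$, let $S_x$ be the set of vertices of $S$ that appear in $\WW'$ only within the component of $T-\rho$ that includes $x$. By Lemma~\ref{Link}(a) and the choice of $\rho$, we have $\abs{S_x}\leq k$. Define
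\[
B_\rho\coloneqq O\cup S\cup W'_\rho\qquad\text{and}\qquad B_x\coloneqq O\cup S_x\cup W'_x\cup W'_{x^-}\quad(x\in M\setminus\{\rho\}).
\]
These are subsets of $N(C)\cup Z$ of size at most $(3+\delta)k$, and $N(C)\subseteq B_\rho$.

We check that each vertex appears on a subtree of the tree $M$. A vertex of $O$ is in every $B_x$. A vertex of $S\setminus W'_\rho$ is in $B_x$ exactly when $x=\rho$ or $x$ lies in one particular component of $T-\rho$, and these nodes form a subtree. For any other vertex $v$ of $N(C)\cup Z$, the set $\{x\in M\colon v\in W'_x\}$ is non-empty, and forms a subtree since $M$ is closed. The vertex $v$ appears exactly at these nodes and their children.

Now let $T_0$ be a component of $T-M$. Let $y\in M$ be the neighbour above $T_0$. Let $x\in M$ be the neighbour below $T_0$ if there is one, in which case $y=x^-$, and let $x\coloneqq y$ otherwise. Consider a vertex $v\in S\cup Z$ that appears in $\WW'$ on $T_0$. If $v$ also appears at a node of $M$, as every vertex of $Z$ does, then $v\in W'_x\cup W'_y\subseteq B_x$. Otherwise $v\in S$ appears only on $T_0$, and again $v\in B_x$. Since also $W'_z\subseteq B_z$ for all $z\in M$, and $O$ lies in every bag, all edges of $G[N(C)\cup Z]$ are covered. Finally, each component $D$ appears only within one such $T_0$, so every vertex of $N(D)\setminus O$ appears on $T_0$. Hence $N(D)\subseteq B_x$. This proves (a), and also shows that
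\begin{equation}\label{TwoBags}\tag{$\ddagger$}
\abs{N(D)\cap Z}\leq\abs{W'_x\cup W'_y}\leq2k.
\end{equation}

Now fix $D$, and let $C'$ be the component of $G[C]-Z_0$ that contains $D$. Then $N(D)\cap N(C)\subseteq N(C')\cap N(C)$, so (b) follows from \eqref{Light}.

It remains to prove (c). By Lemma~\ref{Link}(c), there are pairwise disjoint paths $(P_v\colon v\in N(D)\setminus O)$ in $G'-D$, where $P_v$ runs from $v$ to $X$. Stop each path at its first vertex in $X$. All neighbours of $C'$ in $G'$ belong to $X$. So $P_v$ lies in $C'$ except for its last vertex, which is in $N(C')\cap(S\cup Z_0)$.

Start with $\UU'$ as the collection of members of $\UU\cup\VV$ that are adjacent to $C'$, and with $\VV'$ as the collection of components of $G[C]-C'$. By \eqref{Light}, $\abs{\UU'}\leq d$ and $\abs{\VV'}\leq2$. These sets are pairwise disjoint, avoid $C'$, and cover $N(C')$. Add each path $P_v$ to the set that includes its last vertex. The enlarged sets are connected and pairwise disjoint, avoid $D$, and cover $N(D)$.

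The members of $\VV'$ are subsets of $C$. So their frontiers lie in $N(D)\cap Z$, which has size at most $2k$ by \eqref{TwoBags}. A vertex $v\in N(D)$ in a member of $\UU'$ either belongs to $N(C')\cap O$, or is the start of a path $P_v$ ending in $N(C')\cap S$. So there are at most $\abs{N(C')\cap N(C)}\leq\delta k$ such vertices. Hence $(D,\UU',\VV')$ is a piece. No path ends in a member of $\UU$, and the members of $\VV$ gain only vertices of $C$. Since $N(D)\cap C\subseteq Z$ and $N(D)\setminus C\subseteq N(C)$, the frontiers are as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Technical}]
For each component $C$ of $G$, the triple $(C,\emptyset,\emptyset)$ is a piece. Apply Lemma~\ref{Round} to these pieces, and then recursively to the pieces that it produces. We refer to a piece by its first entry $C$. Write $Z_C$ for the set given by the lemma, call the components of $G[C]-Z_C$ the \emph{children} of $C$, and call the bags in (a) the \emph{bags of $C$}. The sets $Z_C$ partition $V(G)$.

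For each child $D$ of $C$, join a bag of $D$ that contains $N(D)$ to a bag of $C$ that contains $N(D)$. By induction, the bags of $C$ and its descendants form a tree-decomposition of $G[C\cup N(C)]$. Joining the trees for different components of $G$ gives a tree-decomposition of $G$ with bags of size at most $(3+\delta)k$.

By (c) and induction, in every piece $(C,\UU,\VV)$ the frontiers of the members of $\VV$ lie in the set $Z_E$ belonging to the parent $E$ of $C$, and the frontier of each member of $\UU$ is covered by at most two sets of the form $Z_E$. Since the bags of $C$ lie in $N(C)\cup Z_C$,
\begin{equation}\label{Ages}\tag{$\star$}
\text{every bag meets at most }2d+2\text{ of the sets }Z_E.
\end{equation}

We now split each set $Z\coloneqq Z_C$ into boundedly many classes. Call a child of $C$ \emph{large} if it has more than $\delta k$ neighbours in $Z$. By Lemma~\ref{Few}, there are at most $2d\mu/\delta$ large children. Call the bags of $C$ and of its large children \emph{special} for $Z$. There are at most $\mu(1+2d\mu/\delta)$ special bags.

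Let $\FF$ consist of the children of $C$ that are not large, together with the children of the large children. These are pairwise disjoint connected sets avoiding $Z$, and each has at most $\delta k$ neighbours in $Z$. Indeed, if $F$ is a child of a large child $D$, then $N(F)\cap Z\subseteq N(F)\cap N(D)$ and (b) applies. Only the bags of $C$ and its descendants meet $Z$. So every non-special bag $B$ that meets $Z$ lies in $F\cup N(F)$ for some $F\in\FF$, and then $B\cap Z\subseteq N(F)$.

The bipartite graph of adjacencies between $Z$ and $\FF$ is a minor of $G$. Orient it with out-degrees at most $d$, and let $I(F)\subseteq Z$ be the set of in-neighbours of $F\in\FF$. Then
\[
\abs{(N(F)\cap Z)\setminus I(F)}\leq d,\qquad\abs{I(F)}\leq\delta k,\qquad\sum_{F\in\FF}\abs{I(F)}\leq d\mu k.
\]
Greedily divide $\FF$ into at most $d\mu/\delta+1$ groups, in each of which the numbers $\abs{I(F)}$ sum to at most $2\delta k$. Call the union of the sets $I(F)$ over a group a \emph{container}. Also partition $Z$ into at most $2d\mu/\delta+1$ \emph{blocks} of size at most $\delta k/d$, which is possible since $\delta k/d\geq2$. Each set $N(F)\cap Z$ is covered by one container and at most $d$ blocks, and these have at most $3\delta k$ vertices in total.

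Let the classes within $Z$ be the atoms of the containers, the blocks, and the sets $B\cap Z$ with $B$ special. There are at most $2^\lambda$ classes, where $\lambda\coloneqq8d\mu^2/\delta$.

Having done this for every $C$, replace each bag $B$ by the union $B^+$ of the classes that meet $B$. Each class within $Z_C$ lies entirely in some bag of $C$, so the subtrees of its vertices have a common node. Thus the enlarged bags still form a tree-decomposition of $G$. If $B$ is special for $Z_C$, then it gains no vertex of $Z_C$. Otherwise it gains at most $3\delta k$, since containers and blocks are unions of classes. By \eqref{Ages}, $B^+$ is a union of at most $p\coloneqq(2d+2)2^\lambda$ classes, and
\[
\abs{B^+}\leq(3+\delta)k+3(2d+2)\delta k=(3+(6d+7)\delta)k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
We may assume that $\epsilon\leq1$. Choose $d$ so that all $K_t$-minor-free graphs are $d$-sparse. Let $\delta\coloneqq\epsilon/(24d+28)$ and $k\coloneqq\tw(G)+1$. If $k<2d/\delta$, then take $H\coloneqq G$ and $m\coloneqq1$. Otherwise $G$ has a $(p,(3+\epsilon/4)k)$-coarse tree-decomposition by Theorem~\ref{Technical}. Lemma~\ref{Coarse} with $s\coloneqq\epsilon k/4$ gives a product containing $G$ with $\tw(H)\leq14p/\epsilon$ and
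\[
\tw(H\boxtimes K_m)\leq(3+\epsilon/2)k-1\leq(3+\epsilon)(k-1),
\]
where the last inequality holds since $k\geq2d/\delta\geq6/\epsilon$.
\end{proof}

\section{\large Planar graphs: the lower bound}

The example is a long grid with a tree drawn above it. The grid forces any tree-decomposition with bags smaller than $3k$ to be path-like somewhere, and the tree prevents a coarse tree-decomposition from being path-like anywhere.

\begin{proof}[Proof of Theorem~\ref{Lower}]
Let $\ell\coloneqq h+2$ and $a\coloneqq21k^2$. Let $F$ be a plane rooted complete $a$-ary tree whose leaves have depth $2\ell$. Take a grid with $k$ rows and $a^{2\ell}+6k$ columns, and call the first $3k$ and last $3k$ columns \emph{outer}. Identify the leaves of $F$, in order, with the top vertices of the other columns. The resulting graph $G$ is planar.

List the grid vertices column by column as $z_1,z_2,\dotsc$, reading each column from the top. Let the $i$-th bag consist of those of $z_i,\dots,z_{i+k}$ that exist, together with any proper ancestors in $F$ of the top vertex of the column of $z_i$. These bags, arranged along a path, form a tree-decomposition. Hence $\tw(G)\leq k+2\ell=k+2h+4$.

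If the theorem fails for $G$, then $G$ has an $(h+1,3k-1)$-coarse tree-decomposition $(T,\WW)$. For $v\in V(F)$, let $Y_v$ consist of $v$, its descendants in $F$, and the columns of all leaves among these vertices. Each $Y_v$ is connected, and the sets belonging to the children of a vertex are pairwise disjoint.

\smallskip\noindent\textbf{Claim.} \emph{Let $v\in V(F)$ have depth $0$ or $\ell$, and let $Q$ be a subtree of $T$ with at most $6k$ leaves. Then $Q$ avoids $T(Y_u)$ for some descendant $u$ of $v$ that is $\ell$ levels below $v$.}

\smallskip
Suppose not. Then $Q$ meets $T(Y_u)$ for every descendant $u$ at most $\ell$ levels below $v$. Let $v_1\coloneqq v$. For $i=1,\dots,\ell$ we find a child $v_{i+1}$ of $v_i$ such that $Y_{v_{i+1}}$ avoids the class of $v_i$, and $Q\cap T(Y_{v_{i+1}})\subseteq T(v_i)$.

For each child $u$ of $v_i$, the subtree $T(Y_u)$ meets both $Q$ and $T(v_i)$. If $Q$ and $T(v_i)$ were disjoint, then the bag at the node of $Q$ nearest to $T(v_i)$ would meet all $a$ sets $Y_u$, which is impossible. So $Q'\coloneqq Q\cap T(v_i)$ is a non-empty subtree. Each component of $Q-V(Q')$ includes a leaf of $Q$ and has one neighbour in $Q'$. Let $E$ consist of these neighbours and one arbitrary node of $Q'$. The bags at $E$ have at most $(6k+1)(3k-1)<a$ vertices in total, so they avoid $Y_u$ for some child $u$. Each of these bags contains the whole class of $v_i$, so $Y_u$ avoids that class. By the Helly property, the subtree $Q\cap T(Y_u)$ meets $Q'$. It avoids $E$, and so lies in $Q'$. Take $v_{i+1}\coloneqq u$.

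Since $v_j\in Y_{v_j}\subseteq Y_{v_{i+1}}$ whenever $j>i$, the vertices $v_1,\dots,v_\ell$ lie in distinct classes, and they all belong to the bag at any node of $Q\cap T(Y_{v_{\ell+1}})$. As $\ell=h+2$, this contradiction proves the claim.

\smallskip
Choose a node of $T(c)$ for each outer column $c$, and let $Q_0$ be the smallest subtree that includes these nodes. By the claim, some $u\in V(F)$ of depth $\ell$ has $T(Y_u)$ disjoint from $Q_0$. Root $T$ at a node of $Q_0$. For each column $c\subseteq Y_u$, let $x_c$ be the node of $T(c)$ nearest the root. By the claim applied to $u$, the nodes $x_c$ do not all lie on one path. So there are columns $c,c'\subseteq Y_u$, with $c$ to the left of $c'$, such that neither of $x_c,x_{c'}$ is an ancestor of the other.

Let $x$ be the lowest common ancestor of $x_c$ and $x_{c'}$. Then $T(c)$ and $T(c')$ lie in distinct components of $T-x$, both below $x$. Also $x$ belongs to $T(Y_u)$, so $Q_0$ lies in the component of $T-x$ above $x$. Since $\abs{W_x}<3k$, the bag $W_x$ avoids an outer column $b$ on the left and an outer column $b'$ on the right. The subtrees $T(b)$ and $T(b')$ meet $Q_0$, so they too lie in the component above $x$.

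Thus $W_x$ avoids the four columns $b,c,c',b'$ and separates each from the next. Every row therefore has at least three vertices in $W_x$, giving $\abs{W_x}\geq3k$. This is the desired contradiction.
\end{proof}

\section{\large Additive error \texorpdfstring{$\epsilon\sqrt n$}{epsilon root n}}

Here we keep boundedly many bags of an optimal tree-decomposition, chosen so that the regions between them have small treewidth. We then pass from each kept bag to the next in boundedly many small exchanges.

\begin{proof}[Proof of Theorem~\ref{Sqrt}]
By \cite{AST}, there is $c=c(t)$ such that $\tw(J)+1\leq c\sqrt{\abs{V(J)}}$ for every $K_t$-minor-free graph $J$. Define
\[
k\coloneqq\tw(G)+1,\qquad \sigma\coloneqq\frac{\epsilon\sqrt n}8,\qquad r\coloneqq\Bigl\lceil\frac{16c}\epsilon\Bigr\rceil,\qquad\gamma\coloneqq\frac{\epsilon^2}{48c^2(r+t)^2},
\]
and let $w\coloneqq c\sqrt{3\gamma n}$. Then $2k/\sigma\leq r$ and $(r+t)w+2\sigma=\epsilon\sqrt n/2$. We may assume that $2k\leq\gamma n$, since otherwise $n$ is bounded in terms of $t$ and $\epsilon$, and we take $H\coloneqq G$ and $m\coloneqq1$.

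Let $(T,\WW)$ be a rooted tree-decomposition of $G$ with bags of size at most $k$. The \emph{interior} of a subtree $T_0$ is the set of vertices $v$ with $T(v)\subseteq T_0$. By Lemma~\ref{Balance}, there is a closed set $M$ of at most $2/\gamma+1$ nodes, including the root, such that each component of $T-M$ has at most $\gamma n$ interior vertices.

We group these components into \emph{regions}. Each component with two neighbours in $M$ is a region by itself. For each $x\in M$, group the components whose only neighbour is $x$, so that each group has at most $2\gamma n$ interior vertices and all but at most one group have at least $\gamma n$. There are at most $2\abs M+1/\gamma$ regions in total.

Consider a region. Let $R$ be the union of the interiors of its components, and let $A$ and $B$ be the bags at its neighbours in $M$, with $B\coloneqq\emptyset$ if it has only one neighbour. Every bag in the region lies in $R\cup A\cup B$. The graph $J\coloneqq G[R\cup A\cup B]$ has at most $3\gamma n$ vertices, so $\tw(J)+1\leq w$. By Lemma~\ref{Balance} applied to $J$, there is a set $Y\subseteq V(J)$ of size at most $rw$ such that each component of $J-Y$ has at most $\sigma$ vertices of $A\cup B$. Group these components into sets $P_1,\dots,P_s$, where $1\leq s\leq r+1$, each with at most $2\sigma$ vertices of $A\cup B$. (We allow $P_1=\emptyset$.) Order the sets so that $\abs{B\cap P_i}-\abs{A\cap P_i}$ is non-decreasing, and define
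\[
Q_i\coloneqq Y\cup\bigcup_{j\leq i}(B\cap P_j)\cup\bigcup_{j\geq i}(A\cap P_j)\qquad\text{and}\qquad Q'_i\coloneqq Y\cup((A\cup B)\cap P_i).
\]
Then $A\subseteq Q_1$, $B\subseteq Q_s$, and $N(P_i\cap R)\subseteq Q'_i\subseteq Q_i$. By the choice of ordering, the function
\[
f(i)\coloneqq\sum_{j\leq i}\abs{B\cap P_j}+\sum_{j>i}\abs{A\cap P_j}
\]
is convex on $\{0,\dots,s\}$. Since $f(0)\leq k$ and $f(s)\leq k$, we have $f(i)\leq k$ for all $i$. Hence $\abs{Q_i}\leq k+rw+2\sigma$.

Replace each region by a path with bags $Q_1,\dots,Q_s$. Join $Q_1$ to the node with bag $A$, and join $Q_s$ to the node with bag $B$ if the region has a second neighbour. Attach a leaf with bag $Q'_i$ to each $Q_i$. Let $\Sigma$ be the union of all these bags and the bags at $M$. We claim that this is a tree-decomposition of $G[\Sigma]$. On the path of a region, the vertices of $Y\cup(A\cap B)$ appear throughout, the other vertices of $A$ appear on an initial segment, and the other vertices of $B$ appear on a final segment. So each vertex appears on a subtree. An edge of $G[\Sigma]$ that is not covered at $M$ has both ends in $A\cup B\cup Y$ for some region. Either one end is in $Y$, or both ends are in the same $P_i$. In both cases the edge is covered, which proves the claim.

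The number $\lambda$ of bags in this decomposition is bounded in terms of $t$ and $\epsilon$. Take the atoms of these bags as the classes within $\Sigma$.

The remaining vertices of $G$ are partitioned by the sets $P_i\cap R$, over all regions. By Theorem~\ref{ISW}, each graph $G[P_i\cap R]$ has a $(t-1,(t-1)w)$-coarse tree-decomposition. Add $Q'_i$ to each of its bags and attach it to the leaf with bag $Q'_i$. These bags have size at most $(t-1)w+rw+2\sigma\leq\epsilon\sqrt n/2$.

We obtain a $(p,k+\epsilon\sqrt n/2)$-coarse tree-decomposition of $G$, where $p\coloneqq2^\lambda+t$. Apply Lemma~\ref{Coarse} with $\epsilon\sqrt n/2$ in the role of $s$. This gives a product containing $G$ with $\tw(H\boxtimes K_m)+1\leq k+\epsilon\sqrt n$ and $\tw(H)+1\leq2p(c+\epsilon)/\epsilon$, as required.
\end{proof}

\section{\large Concluding Remarks}

We finish with three questions that our methods leave open.

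\textbf{Q1.} How small can $h$ be in Theorem~\ref{Main}? The proof gives $h=2^{\OO(d^6/\epsilon^3)}$ for $\epsilon\leq1$, where $d=\OO(t\sqrt{\log t})$, while \cite[Thm.~18]{UTW} shows that $h\geq t-2$ is necessary. Is $h$ polynomial in $t$ and $1/\epsilon$? If $3+\epsilon$ is relaxed to a larger absolute constant, does $h=\OO(t)$ suffice?

\textbf{Q2.} What is the price of a class that excludes a topological minor? Lemma~\ref{Few} is not available in that setting. Also, the graphs in Theorem~\ref{Lower} have unbounded maximum degree, so we do not know whether the price is still $3$ for planar graphs of bounded degree.

\textbf{Q3.} Is there an analogue of Theorem~\ref{Main} for products with a path? Illingworth, Scott and Wood~\cite{ISW} showed that the row treewidth of a $K_t$-minor-free graph is less than $t-1$ times its layered treewidth. Can this factor be replaced by an absolute constant, at the cost of an additive term depending on $t$?

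{\small
\begin{thebibliography}{99}

\bibitem{AST} N.~Alon, P.~Seymour and R.~Thomas. A separator theorem for nonplanar graphs. \emph{J. Amer. Math. Soc.} 3:801--808, 1990.

\bibitem{BD} P.~Bellenbaum and R.~Diestel. Two short proofs concerning tree-decompositions. \emph{Combin. Probab. Comput.} 11:541--547, 2002.

\bibitem{Bod} H.~L.~Bodlaender. NC-algorithms for graphs with small treewidth. In \emph{Proc. WG 1988}, LNCS 344, pp.~1--10, 1989.

\bibitem{UTW} R.~Campbell, K.~Clinch, M.~Distel, J.~P.~Gollin, K.~Hendrey, R.~Hickingbotham, T.~Huynh, F.~Illingworth, Y.~Tamitegama, J.~Tan and D.~R.~Wood. Product structure of graph classes with bounded treewidth. \emph{Combin. Probab. Comput.} 33, 2024. Theorem numbering as cited in \cite{ISW}.

\bibitem{CLS} J.~Conroy, H.~Le and J.~Spalding-Jamieson. $K_h$-minor-free graphs have balanced separators of size $O(h\sqrt n)$. arXiv:2611.00663, 2026.

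\bibitem{Distel} M.~Distel, V.~Dujmovi\'c, D.~Eppstein, R.~Hickingbotham, G.~Joret, P.~Micek, P.~Morin, M.~T.~Seweryn and D.~R.~Wood. Product structure extension of the Alon--Seymour--Thomas theorem. \emph{SIAM J. Discrete Math.} 38, 2024.

\bibitem{GMTR} V.~Dujmovi\'c, R.~Hickingbotham, J.~Hodor, G.~Joret, H.~La, P.~Micek, P.~Morin, C.~Rambaud and D.~R.~Wood. The grid-minor theorem revisited. \emph{Combinatorica} 45, article 62, 2025.

\bibitem{FT} F.~V.~Fomin and D.~M.~Thilikos. New upper bounds on the decomposability of planar graphs. \emph{J. Graph Theory} 51:53--81, 2006.

\bibitem{FN} P.~Fraigniaud and N.~Nisse. Connected treewidth and connected graph searching. In \emph{Proc. LATIN 2006}, LNCS 3887, pp.~479--490, 2006.

\bibitem{ISW} F.~Illingworth, A.~Scott and D.~R.~Wood. Product structure of graphs with an excluded minor. \emph{Trans. Amer. Math. Soc. Ser. B} 11, 2024.

\bibitem{Kos} A.~V.~Kostochka. Lower bound of the Hadwiger number of graphs by their average degree. \emph{Combinatorica} 4:307--316, 1984.

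\bibitem{Lin} X.~Lin. On separators in $K_h$-minor-free graphs. arXiv:2610.40270, 2026.

\bibitem{RS} N.~Robertson and P.~D.~Seymour. Graph minors. V. Excluding a planar graph. \emph{J. Combin. Theory Ser. B} 41:92--114, 1986.

\bibitem{Thomas} R.~Thomas. A Menger-like property of tree-width: the finite case. \emph{J. Combin. Theory Ser. B} 48:67--76, 1990.

\bibitem{Tho} A.~Thomason. An extremal function for contractions of graphs. \emph{Math. Proc. Cambridge Philos. Soc.} 95:261--265, 1984.

\bibitem{K5} Product structure of $K_5$-minor-free graphs. arXiv:2612.21399.

\bibitem{Sharp} Sharp linear bound on underlying treewidth for graphs excluding a minor. arXiv:2612.42730.

\end{thebibliography}
}
\end{document}
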